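\documentclass{amsart}
\usepackage{amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\T}{\mathcal{T}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title[Cubic Scott--Vogelius Elements and Fourth Order Curl Equations]{Cubic Scott--Vogelius Elements and a Conforming Method for Fourth Order Curl Equations in $\mathbb{R}^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An edge element function is conforming for fourth order curl equations when its curl is continuous. The accuracy of such functions is therefore governed by the Scott--Vogelius pair, which in three dimensions has been understood only on special meshes. We prove that for every tetrahedral mesh and every $k\ge3$, the divergence maps continuous piecewise polynomial fields of degree $k$ onto all discontinuous piecewise polynomials of degree $k-1$, provided the vertices are in generic position. The degree three cannot be lowered. We also prove that every shape regular mesh becomes uniformly inf-sup stable after an arbitrarily small displacement of its interior vertices and a barycentric refinement next to the boundary. For $k=3$, an arbitrarily small fraction of the other elements is refined as well. On these meshes, quartic edge elements with continuous curl converge at the optimal order.
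\end{abstract}

\maketitle

\section{Introduction}

In magnetohydrodynamics with hyper-resistivity, the magnetic field $\mathbf B$ in a fluid of velocity $\bu$ obeys an induction equation of the form
\[
\mathbf B_t-\nabla\times(\bu\times\mathbf B)+d\,\nabla\times((\nabla\times\mathbf B)\times\mathbf B)
=-\eta(\nabla\times)^2\mathbf B-\eta_2(\nabla\times)^4\mathbf B .
\]
The last term calls for an edge element whose curl lies in $H^1$. Zheng, Hu and Xu \cite{ZHX} pointed out that no such element was available, and constructed a nonconforming one with $20$ degrees of freedom. Huang \cite{Huang} reduced this number to $14$. Conforming elements have since been obtained in two ways. One can impose extra smoothness at vertices and edges, which leads to degree seven and $315$ degrees of freedom \cite{ZZ}; see also \cite{Neilan}. Or one can subdivide every tetrahedron \cite{HZZ}.

The most direct choice is to take all N\'ed\'elec functions of degree $k+1$ whose curl is continuous. Their curls are the divergence-free Lagrange fields of degree $k$. One is thus led to the pair of Scott and Vogelius \cite{SV}, which couples continuous fields of degree $k$ with discontinuous pressures of degree $k-1$. In the plane this pair is stable for $k\ge4$ in the absence of nearly singular vertices \cite{SV,GS19}, and for $k=3$ under further conditions \cite{GS18}.

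The three-dimensional problem has been open since the 1980s. Stability is known when every element is split barycentrically and $k\ge3$ \cite{Zhang05,GN}, and on Worsey--Farin splits \cite{GLN}. On Freudenthal meshes, with the range of the divergence as pressure space, it was proved for $k\ge6$ by Zhang \cite{Zhang11}. It was conjectured there for $k\ge4$ in \cite{FMS}, and this has recently been proved \cite{DMYZ,LL}. For $k=3$ the computations in \cite{FMS} indicate instability on the same meshes. On unstructured meshes there is a conditional result for $k\ge6$ \cite{Neilan}, but even the range of the divergence has not been identified; see \cite{FMS,ST}.

In this paper we treat arbitrary tetrahedral meshes and determine the least admissible degree.
\begin{enumerate}
\item For every mesh and every $k\ge3$, there are no spurious pressures when the vertices are in generic position (Theorem \ref{exact}). Under Dirichlet conditions the elements next to the boundary are split. Otherwise no element is split.
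\item Every shape regular mesh can be made uniformly inf-sup stable by moving its interior vertices arbitrarily little (Theorem \ref{stable}). For $k\ge4$ only the elements next to the boundary are split. For $k=3$ we also split a prescribed, arbitrarily small fraction of the others.
\item Both statements are false for $k\le2$ (Proposition \ref{sharp}).
\item On the resulting meshes, edge elements of degree $k+1\ge4$ with continuous curl converge with order $k$ for the fourth order curl equation (Theorem \ref{error}).
\end{enumerate}
On a mesh with six tetrahedra per vertex, the cubic space has about $81$ velocity unknowns per vertex, against $351$ after splitting every element. We do not know whether the interior splits in (2) can be omitted for $k=3$. Our stability constants are not explicit, and we do not construct a local basis of the edge element space.

The cubic case is the main difficulty, since there are then too few velocities on a typical vertex star to control the pressure there. We order the vertices and send them to infinity one at a time. The equations for a spurious pressure become block triangular, and each diagonal block reduces to a planar problem on a part of a vertex link.

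Proving a generic rank statement by degenerating the mesh is a standard idea in the theory of splines and rigidity \cite{Billera,Whiteley,ASW}. Lemma \ref{vertex} uses Whiteley's vertex splitting, and is a variant of the area rigidity of spheres in \cite{BNP}. Alternating relations of the kind used in Lemma \ref{star} occur in \cite{SV,GS18,Zhang11}. Splitting a few elements to remove singular vertices is known in the plane; see \cite{EST}. We also use the macroelement technique \cite{Stenberg} and the shifting argument of \cite{HM}.

Section 2 contains the model problem and the known results that we use. In Section 3 we define the finite element spaces, prove their exactness, and then analyze stability and convergence.

\section{Model Problem}

Let $\Omega\subset\mathbb R^3$ be a bounded, connected Lipschitz polyhedron, let $\alpha,\beta,\gamma>0$, and let $\mathbf f\in (L^2(\Omega))^3$ be divergence-free. Following \cite{ZHX}, we consider
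\[
\alpha(\nabla\times)^4\bu+\beta(\nabla\times)^2\bu+\gamma\bu=\mathbf f\ \text{ in }\Omega,\qquad
\bu\times\bn=0,\quad\nabla\times\bu=0\ \text{ on }\partial\Omega .
\]
The energy space is
\[
V=\{\bv\in H_0(\mathrm{curl};\Omega)\;|\;\nabla\times\bv\in (H_0^1(\Omega))^3\},\qquad
\|\bv\|_V^2=\|\bv\|_0^2+\|\nabla\times\bv\|_1^2 .
\]
The weak solution is the unique $\bu\in V$ such that
\begin{equation}\label{weak}
\alpha(\nabla(\nabla\times\bu),\nabla(\nabla\times\bv))+\beta(\nabla\times\bu,\nabla\times\bv)+\gamma(\bu,\bv)=(\mathbf f,\bv)\quad\forall\,\bv\in V .
\end{equation}

Let $\T$ be a conforming tetrahedral mesh of $\Omega$. Its shape constant is the largest ratio of diameter to inradius of an element. For a vertex $i$, we write $\bp_i$ for its position, $\lambda_i$ for its hat function, and $h_i$ for the length of its shortest edge. The star $\omega_i$ is the union of the elements containing $i$. The link of $i$ consists of their faces opposite to $i$; for an interior vertex it is a triangulated sphere. To \emph{split} a tetrahedron is to divide it into four at its barycenter.

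We use the following known results.

\begin{lemma}\label{known}
Let $k\ge3$.
\begin{enumerate}
\item[(a)] \cite{Zhang05,GN} If $q$ has zero mean and is piecewise of degree $k-1$ on a split tetrahedron $K$, then $q=\nabla\cdot\bv$ for a continuous field $\bv$, piecewise of degree $k$, with $\bv|_{\partial K}=0$ and $|\bv|_{1,K}\lesssim\|q\|_{0,K}$.
\item[(b)] \cite{BR} If $q$ has zero mean and is piecewise constant on $\T$, then there is a piecewise cubic $\bv\in(H_0^1(\Omega))^3$ with $(q,\nabla\cdot\bv)=\|q\|_0^2$ and $|\bv|_1\lesssim\|q\|_0$.
\item[(c)] \cite[\S I.2]{Bing} Every finite rectilinear simplicial complex in $\mathbb R^3$ is a subcomplex of a triangulation of $\mathbb R^3$.
\end{enumerate}
The constants depend only on $k$, $\Omega$ and the shape constant.
\end{lemma}

We keep the combinatorial structure of a mesh fixed and let the positions vary. A property holds for \emph{generic positions} if it holds outside the zero set of some nonzero polynomial in the coordinates of the vertices. Consider a matrix whose entries are rational functions of these coordinates. It has full column rank generically if it has full column rank at one point. The same is true if, after row operations, it converges along some path to a matrix of full column rank. The point or path need not describe a geometric mesh.

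\section{A Conforming Finite Element}

For a set $X$ of vertices, let $\T^X$ be obtained by splitting every element of $\T$ that has a vertex in $X$. Let $X_0$ consist of the boundary vertices and their neighbours.

\begin{definition}
Let $X\supset X_0$. On $\T^X$ we define:
\begin{itemize}
\item $S_h\subset H_0^1(\Omega)$, the Lagrange space of degree $k+1$;
\item $N_h\subset H_0(\mathrm{curl};\Omega)$, the N\'ed\'elec space of the first family of degree $k+1$, and $W_h=N_h\cap V$;
\item $Z_h\subset (H_0^1(\Omega))^3$, the Lagrange fields of degree $k$;
\item $Q_h$, the discontinuous piecewise polynomials of degree $k-1$ with zero mean.
\end{itemize}
\end{definition}

These spaces form a complex
\begin{equation}\label{complex}
0\longrightarrow S_h\xrightarrow{\ \nabla\ }W_h\xrightarrow{\ \nabla\times\ }Z_h\xrightarrow{\ \nabla\cdot\ }Q_h\longrightarrow0 .
\end{equation}
Some modification at the boundary is unavoidable. If an unsplit element has two faces on $\partial\Omega$, then $\nabla\cdot\bv$ vanishes on their common edge for every $\bv\in Z_h$, wherever the vertices lie.

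\subsection{Exactness}

For $q\in L^2(\Omega)$, $K\in\T$, and a multi-index $\nu$ on the vertices of $K$ with $|\nu|=k-1$, set
\[
z^K_\nu=\int_Kq\,\lambda^\nu/\nu!\;dx .
\]
These moments determine $q|_K$ if it is a polynomial of degree $k-1$. Let $\mu$ be a multi-index with $|\mu|=k$ whose support is a simplex of $\T$. Then $q$ is orthogonal to $\nabla\cdot(\mathbf c\lambda^\mu)$ for all $\mathbf c\in\mathbb R^3$ if and only if
\begin{equation}\label{mom}
\sum_{K\supset\supp\mu}\ \sum_{i\in\supp\mu}z^K_{\mu-e_i}\nabla\lambda_i^K=0 .
\end{equation}
We call this \emph{equation $\mu$}. Its coefficients are rational in the positions. A constant $q$ gives $z_\nu^K=c|K|$, where for general positions $|K|$ is the signed volume. Such a \emph{constant solution} satisfies \eqref{mom} whenever the simplex is not contained in the boundary.

Adding the equations $ke_a$ and $(k-1)e_a+e_j$ over all neighbours $j$ of a vertex $a$, and using $\sum_i\nabla\lambda_i^K=0$, gives
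\begin{equation}\label{vert}
\sum_{K\ni a}\Big(\sum_{j\in K,\,j\ne a}z^K_{(k-2)e_a+e_j}\Big)\nabla\lambda_a^K=0 .
\end{equation}

When an interior vertex $a$ is fixed, we put $\bd_j=\bp_j-\bp_a$ and $[jln]=\det(\bd_j,\bd_l,\bd_n)$. We identify an element $K\ni a$ with the oriented triangle $(j,l,n)$ of the link. Then $\nabla\lambda_j^K=\bd_l\times\bd_n/[jln]$.

\begin{lemma}\label{vertex}
Let $a$ be an interior vertex. For generic positions, the equations $\sum_{K\ni a,j}x^K\nabla\lambda_j^K=0$, one for each neighbour $j$ of $a$, imply that all $x^K$ vanish.
\end{lemma}

\begin{proof}
With $y^K=x^K/[jln]$, equation $j$ reads $\sum_{K=(j,l,n)}y^K\bd_l\times\bd_n=0$. We prove the claim in this form for every triangulated sphere, by induction on the number of vertices. With four vertices, each equation contains three generically independent vectors.

A larger triangulated sphere has an edge $bc$ whose contraction is again a triangulated sphere. Put $\bd_b=\bd_c$. The two triangles $(b,c,l)$ and $(c,b,n)$ then contribute nothing to equations $l$ and $n$, nor to the sum of equations $b$ and $c$. By induction, $y^K=0$ on all other triangles. Equation $b$ now involves only the independent vectors $\bd_b\times\bd_l$ and $\bd_n\times\bd_b$, so the last two unknowns vanish.
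\end{proof}

The next lemma is the planar problem to which the cubic case will be reduced.

\begin{lemma}\label{plane}
Let $D$ be a proper subset of the triangles of a triangulated sphere. Place the vertices at generic points of $\mathbb R^2$, and let $\bg_i^t$ be the gradients of the barycentric coordinates of $t\in D$. Given numbers $w_i^t$, $i\in t\in D$, set
\[
G_{ij}=\sum_{t\in D,\ t\ni i,j}\big(w_j^t\,\bg_i^t+w_i^t\,\bg_j^t\big).
\]
Suppose that $G_{ij}=0$ on each edge lying in two triangles of $D$, and that $G_{ij}\cdot(0,1)=0$ on each edge lying in only one. Then $w=0$.
\end{lemma}

\begin{proof}
We use induction on $\#D$. If $D\neq\emptyset$, some edge lies in only one triangle of $D$. Let $o$ be one of its endpoints. The triangles of $D$ at $o$ form one or more open fans. Place $o$ at $(0,\eta)$ and let $\eta\to\infty$.

Consider a fan $t_r=(o,x_r,x_{r+1})$, $1\le r<n$. Let $\xi_r$ be the abscissa of $x_r$, and let $\Delta_r=\xi_{r+1}-\xi_r$. On $t_r$,
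\begin{align*}
\partial_1(\lambda_o,\lambda_{x_r},\lambda_{x_{r+1}})&\to(0,\,-1/\Delta_r,\,1/\Delta_r),\\
\eta\,\partial_2(\lambda_o,\lambda_{x_r},\lambda_{x_{r+1}})&\to(1,\,-\xi_{r+1}/\Delta_r,\,\xi_r/\Delta_r).
\end{align*}
In particular, the fans drop out of the second components of the $G_{ij}$. The limit equations thus contain those of the set $D'$ of triangles not containing $o$. By induction, $w=0$ on $D'$.

Write $(c_r,s_r,s_r')$ for the unknowns of $t_r$ at $(o,x_r,x_{r+1})$. If the edge $x_rx_{r+1}$ lies in a triangle of $D'$, we use the first component of its equation. Otherwise we use $\eta$ times the second. In the limit,
\[
s_r'=\rho_rs_r,\qquad\text{with $\rho_r=1$ or $\rho_r=\xi_r/\xi_{r+1}$, respectively.}
\]
On an inner edge $ox_r$, $1<r<n$, the first component gives $c_{r-1}/\Delta_{r-1}=c_r/\Delta_r$. Hence $c_r=c\Delta_r$ for one number $c$. The scalar product of $G_{ox_r}$ with the edge vector does not depend on $\eta$, and gives
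\[
s'_{r-1}+s_r=c_{r-1}+c_r=c(\xi_{r+1}-\xi_{r-1}).
\]
On the edges $ox_1$ and $ox_n$, $\eta$ times the second component gives
\[
s_1=c\,\xi_2,\qquad s'_{n-1}=-c\,\xi_{n-1}.
\]

Suppose that $c=1$. Then $s_1'$ equals $\xi_2$ or $\xi_1$. If $n=2$, it also equals $-\xi_1$, which is generically false. If $n\ge3$, then $s_2=\xi_3-\xi_1-s_1'$ is a nonconstant affine function of $\xi_1$. The later steps of the recursion are invertible and do not involve $\xi_1$. So $s'_{n-1}$ is nonconstant in $\xi_1$, and generically differs from $-\xi_{n-1}$. Hence $c=0$, and the recursion gives $w=0$ on the fan. The limit system therefore has full column rank.
\end{proof}

We can now treat the cubic case.

\begin{proposition}\label{cubic}
Let $k=3$, and let $\mathcal S$ be a finite set of elements whose vertices are all interior vertices of the mesh. For generic positions, every solution $z$ of the equations \eqref{mom} that vanishes outside $\mathcal S$ is zero.
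\end{proposition}

\begin{proof}
Write $z_{ij}^K$ for $z^K_{e_i+e_j}$. It suffices to show that $z^K_{ij}=0$ for $i\neq j$. The equations $2e_a+e_j$ and Lemma \ref{vertex} then give $z_{aa}^K=0$.

{\bf Step 1}. \emph{Ordering the vertices.}
Take a linear function with distinct values at the vertices of the elements that meet $\mathcal S$, in the given geometric mesh. Number these vertices $1,\dots,N$ by increasing value. This numbering is kept when the positions vary.

Let $m$ be a vertex of $\mathcal S$. Call a vertex of its link \emph{lower} if it precedes $m$, and \emph{upper} otherwise. Call an edge or triangle of the link lower or upper if all its vertices are so, and \emph{mixed} otherwise. Radial projection from $\bp_m$ maps the link homeomorphically onto a sphere, and the level plane through $\bp_m$ cuts this sphere in a great circle. Hence the mixed triangles form a single nonempty cyclic strip, in which consecutive triangles share a mixed edge.

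{\bf Step 2}. \emph{A subsystem in homogeneous coordinates.}
Write $\bp_i=\br_i/s_i$ and $P_i=(\br_i,s_i)\in\mathbb R^4$. Let $\bg_i^K\in\mathbb R^3$ be the first three components of the $i$-th vector in the basis dual to $(P_j)_{j\in K}$. Then $\nabla\lambda_i^K=s_i\bg_i^K$. For generic values of the other variables, $\bg_i^K$ remains defined when up to three of the $s_j$ vanish.

We give the unknown $z_{ij}^K$ the \emph{level} $\max(i,j)$. The equations of level $m$ are
\begin{align}
\sum_{K\ni x,y,m}\big(s_xz^K_{ym}\bg_x^K+s_yz^K_{xm}\bg_y^K+s_mz^K_{xy}\bg_m^K\big)&=0
&&(x<y<m),\label{F}\\
\sum_{K\ni x,m,a}\big(z^K_{xm}-z^K_{xa}\big)&=0&&(x<m<a),\label{E}\\
\sum_{K\ni m}\Big(\sum_{j\in K,\,j\neq m}z^K_{jm}\Big)\bg_m^K&=0.\label{V}
\end{align}
Here \eqref{F} is the equation of the face $xym$, and \eqref{E} is the scalar product of the equation of the face $xma$ with $\bp_a-\bp_m$. Equation \eqref{V} is \eqref{vert} divided by $s_m$.

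{\bf Step 3}. \emph{Sending the vertices to infinity.}
Let $M_m$ be the matrix of the equations of level at most $m$, in which we keep only the columns of level at most $m$ belonging to elements of $\mathcal S$, and set $s_i=0$ for all $i>m$. Each remaining column belongs to an element with two vertices $\le m$. So $M_m$ is well defined, and stays so if we also set $s_m=0$.

We prove by induction that $M_m$ generically has full column rank. The case $m=N$ is the proposition, and $M_1$ has no columns. When $s_m=0$, the equations of level $m$ contain no unknown of smaller level. Thus
\[
M_m\big|_{s_m=0}=\begin{pmatrix}M_{m-1}&*\\0&B_m\end{pmatrix}.
\]
It remains to show that $B_m$ generically has full column rank. If $m$ is not a vertex of $\mathcal S$, it has no columns. Otherwise we may add the columns of the elements at $m$ that are outside $\mathcal S$, since this only strengthens the claim.

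{\bf Step 4}. \emph{The block $B_m$.}
Take $P_x=(\bp_x,1)$ for lower vertices $x$, $P_a=(\br_a,0)$ for upper vertices $a$, and $P_m=(\br,0)$. Identify the elements at $m$ with the triangles $t$ of the link. The unknowns are $w_x^t=z_{xm}^t$, where $x\in t$ is lower. The equations are
\begin{align}
\sum_{t\ni x,y}\big(w_y^t\bg_x^t+w_x^t\bg_y^t\big)&=0&&\text{for each lower edge }xy,\label{F0}\\
\sum_{t\ni x,a}w_x^t&=0&&\text{for each mixed edge }xa,\label{E0}\\
\sum_t\Big(\sum_{x\in t\text{ lower}}w_x^t\Big)\bg_m^t&=0.\label{V0}
\end{align}
If $t$ is lower, then $\bg_x^t$ is the gradient of a barycentric coordinate of the planar triangle obtained by projecting $t$ along $\br$. If $t=xya$ is mixed with $x,y$ lower, then $\bg_x^t=-\bg_y^t$ is a nonzero vector orthogonal to $\br$ and $\br_a$.

\emph{Lower triangles.} Suppose that $xy$ lies in one lower triangle and in a mixed triangle $xya$. The scalar product of \eqref{F0} with $\br_a$ then involves only the lower triangle. Together with \eqref{F0} on the edges between two lower triangles, this gives a closed system on the lower triangles, whose coefficients are polynomial in the $\br_a$. If all $\br_a$ project to $(0,1)$, it is the system of Lemma \ref{plane}. Hence, generically, $w=0$ on the lower triangles.

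\emph{Mixed triangles.} For $t=xya$, equation \eqref{F0} now reads
\[
(w_y^t-w_x^t)\,\bg_x^t+(w_y^{t'}-w_x^{t'})\,\bg_x^{t'}=0,
\]
where $t'$ is the other triangle at $xy$, and the second term is absent if $t'$ is lower. If $t'=xya'$ is mixed, then $\bg_x^t$ and $\bg_x^{t'}$ are generically independent. In both cases $w_x^t=w_y^t$. So every mixed triangle carries a single number. By \eqref{E0}, these numbers alternate in sign along the strip. They vanish if its length is odd. Otherwise they equal $\pm w_0$ for one number $w_0$, and \eqref{V0} becomes
\begin{equation}\label{pole}
w_0\sum_{t\text{ mixed}}\pm\,\ell_t\,\frac{\bn_t}{\bn_t\cdot\br}=0 .
\end{equation}
Here $\ell_t\in\{1,2\}$ is the number of lower vertices of $t$. The vector $\bn_t$ is $(\bp_x-\bp_y)\times\br_a$ for $t=xya$, and $\br_a\times\br_{a'}$ for $t=xaa'$.

If some $t$ has $\ell_t=2$, then $\bn_t$ is generically parallel to no other $\bn_{t'}$. If $\ell_t=1$ throughout, then all mixed triangles have the same lower vertex. The pairs $aa'$ are then distinct, and generically no two $\bn_t$ are parallel. In either case the sum in \eqref{pole}, as a function of $\br$, has a pole that does not cancel. Therefore $w_0=0$ generically.
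\end{proof}

For $k\ge4$ it is enough to look at one vertex star. Call $\nu$ \emph{attached to $a$} if $\nu_a\ge2$ or if its support has at least three points. Since $|\nu|\ge3$, every multi-index on an element is attached to one of its vertices.

\begin{lemma}\label{star}
Let $k\ge4$ and let $a$ be an interior vertex. Consider the unknowns $z_\nu^K$ with $K\ni a$ and $\nu$ attached to $a$, and those equations \eqref{mom} with $\mu_a\geq1$ that involve only these unknowns. For generic positions, this system has only constant solutions.
\end{lemma}

\begin{proof}
{\bf Step 1}. \emph{Reduction to one unknown per neighbour.}
If $\supp\mu=K$, equation $\mu$ says that the four numbers $z^K_{\mu-e_i}$ coincide. Hence all $z_\nu^K$ whose support has at least three points have a common value. For $K=(j,l,n)$ we write this value as $c^K[jln]$, and put
\[
y_j^K=z^K_{(k-2)e_a+e_j}-c^K[jln].
\]
For adjacent elements $K=(j,l,n)$ and $K'=(l,j,n')$, equation $(k-2)e_a+e_j+e_l$ reads
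\[
(c^K-c^{K'})\,\bd_j\times\bd_l=y_l^K\nabla\lambda_j^K+y_j^K\nabla\lambda_l^K+y_l^{K'}\nabla\lambda_j^{K'}+y_j^{K'}\nabla\lambda_l^{K'} .
\]
Taking scalar products with $\bd_j$, $\bd_l$ and $\bd_n$ gives $y_l^{K'}=-y_l^K$, $y_j^{K'}=-y_j^K$, and
\begin{equation}\label{jump}
c^K-c^{K'}=\frac{[jnn']\,y_j^K-[lnn']\,y_l^K}{[jln]\,[ljn']} .
\end{equation}
Write $\bd_j=t_j\hat\bd_j$ with fixed generic $\hat\bd_j$, and let $\tau_j=t_j^{-2}$. Since $y_j^K$ alternates around $j$, we have $y_j^K=\pm t_j\zeta_j$, where $\zeta_j=0$ if $j$ has odd degree in the link. Equation \eqref{jump} takes the form
\begin{equation}\label{jump2}
c^K-c^{K'}=\kappa_{jl}\tau_l\zeta_j+\kappa'_{jl}\tau_j\zeta_l ,
\end{equation}
with coefficients that do not depend on the $t_i$, and $\kappa_{jl}\ne0$. The jumps around $j$ sum to zero, so
\begin{equation}\label{circ}
\Big(\sum_{l\sim j}\kappa_{jl}\tau_l\Big)\zeta_j+\tau_j\sum_{l\sim j}\kappa'_{jl}\zeta_l=0 .
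\end{equation}

{\bf Step 2}. \emph{The $\zeta_j$ vanish.}
Let $Y$ be a set of link vertices of even degree which is not the whole link. The principal minor of \eqref{circ} on $Y$ is a nonzero polynomial in $\tau$. To see this, choose $l\notin Y$ adjacent to $Y$. The variable $\tau_l$ occurs only on the diagonal, in the rows of the neighbours of $l$. Its leading coefficient is a product of numbers $\kappa_{jl}$ times the principal minor on a smaller set, so induction applies. Thus $\zeta=0$ generically if some vertex has odd degree.

Suppose that all degrees are even. Fix a vertex $b$ and generic $t_j$ for $j\ne b$. By the above, the equations \eqref{circ} with $j\neq b$ determine $\zeta$ from $\zeta_b$. Take $\zeta_b=1$ and let $t_b\to0$. After the rows of the neighbours of $b$ are divided by $\tau_b$, the matrix for $(\zeta_j)_{j\ne b}$ has an invertible limit, and the right-hand side is $O(t_b^2)$. Hence $\zeta_j=O(t_b^2)$ for $j\ne b$. By \eqref{jump2}, the jumps of $c$ are $O(1)$ across the edges at $b$, and $O(t_b^2)$ across the others.

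Now $[jln]\nabla\lambda_a^K=-(\bd_j\times\bd_l+\bd_l\times\bd_n+\bd_n\times\bd_j)$. The left-hand side of \eqref{vert} is therefore
\[
-3\sum_{\text{edges }jl}(c^K-c^{K'})\,\bd_j\times\bd_l+\sum_K\sum_{j\in K,\,j\ne a}y_j^K\nabla\lambda_a^K .
\]
The first sum tends to zero. Since $\nabla\lambda_a^K=O(1/t_b)$, so do the terms with $j\neq b$ in the second. The limit is
\[
\sum_{K=(b,l,n)}\pm\frac{\hat\bd_l\times\hat\bd_n}{\det(\hat\bd_b,\hat\bd_l,\hat\bd_n)} .
\]
This is generically nonzero, because its terms have distinct poles in $\hat\bd_b$. So \eqref{vert} generically forces $\zeta_b=0$, and again $\zeta=0$.

{\bf Step 3}. \emph{The remaining moments.}
By \eqref{jump}, $c^K$ is independent of $K$. After subtracting a constant solution, all moments considered so far vanish. The equations $(k-1)e_a+e_j$ and Lemma \ref{vertex} give $z^K_{(k-1)e_a}=0$. Finally, let $\nu$ have support $\{a,j\}$ with $\nu_a,\nu_j\ge2$. Equation $\nu+e_l$ reduces to
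\[
z_\nu^K\nabla\lambda_l^K+z_\nu^{K'}\nabla\lambda_l^{K'}=0.
\]
The two gradients are independent when $[jnn']\ne0$, so $z_\nu^K=0$.
\end{proof}

The following lemma adapts Proposition \ref{cubic} to Dirichlet conditions. The split elements around a patch play the role of a free boundary.

\begin{lemma}\label{macro}
Let $k=3$ and $X\supset X_0$. Let $U$ be a connected component of the edge graph on the vertices outside $X$, and let $\omega_U=\bigcup_{i\in U}\omega_i$. There is a nonzero polynomial $\Pi$ in the positions of the vertices of $U$ with the following property. If $\Pi\neq0$, and if $q$ is piecewise quadratic on $\T^X$ and satisfies $(q,\nabla\cdot\bv)=0$ for all $\bv\in Z_h$ supported in $\omega_U$, then $q$ is constant on $\omega_U$. If $\omega_U$ has a bounded number of elements, $\Pi$ can be taken from a finite list.
\end{lemma}

\begin{proof}
Let $\mathcal S_U$ be the set of elements with all vertices in $U$. The other elements of $\T$ in $\omega_U$ are split. By Lemma \ref{known}(a), $q$ is constant on each of them. Testing with a cubic face bubble shows that the constants agree on two such elements with a common face.

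Let $\chi=\sum_{i\in U}\lambda_i$ in the given geometric mesh. The set $\{\chi\ge1/2\}$ is a compact connected polyhedral $3$-manifold. Its boundary meets each split element of $\omega_U$ in one polygon, and meets no other element. Let $\Gamma_0,\dots,\Gamma_J$ be the components of this boundary. By the Jordan--Brouwer theorem, the complement of the manifold has components $O_0,\dots,O_J$ with $\partial O_j=\Gamma_j$, where only $O_0$ is unbounded. We have shown that $q$ takes one value $c_j$ on the elements that meet $\Gamma_j$. After subtracting a constant, $c_0=0$.

Consider the equations \eqref{mom} with $\supp\mu\subset U$ as a system for $c_1,\dots,c_J$ and the moments on $\mathcal S_U$. By the divergence theorem, the coefficient of $c_j$ is a sum of face integrals of $\lambda^\mu\bn/\mu!$. The faces having a vertex outside $U$ cancel in pairs. Hence the system depends only on the positions of $U$.

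Extend $\T$ to a triangulation of $\mathbb R^3$ by Lemma \ref{known}(c). Every element outside $\mathcal S_U$ meets exactly one $O_j$. Given a solution of our system, assign to such an element the moments of the constant $c_j$. The resulting family has finite support. It satisfies every equation \eqref{mom}: if $\supp\mu$ contains a vertex outside $U$, all elements in that equation carry the same constant. By Proposition \ref{cubic}, the family is zero for generic positions. So our system has a maximal minor that is not identically zero, and we take $\Pi$ to be its numerator.

This polynomial is determined by the combinatorial type of $(\omega_U,U)$ and the assignment of the split elements to the $\Gamma_j$. That proves the last assertion.
\end{proof}

\begin{theorem}\label{exact}
Let $\T$ be any tetrahedral mesh and let $k\ge3$.
\begin{enumerate}
\item[(i)] For generic positions of the vertices, the divergence maps the continuous fields of piecewise degree $k$ on $\T$ onto the discontinuous piecewise polynomials of degree $k-1$ on $\T$.
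\item[(ii)] Fix the boundary vertices and let $X=X_0$. For generic positions of the interior vertices, $\nabla\cdot Z_h=Q_h$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Let $q$ be a piecewise polynomial of degree $k-1$ orthogonal to the range. Extend $\T$ by Lemma \ref{known}(c), and extend $q$ by zero. Its moments satisfy all equations \eqref{mom}, and these depend only on the positions of the vertices of $\T$. For $k=3$, Proposition \ref{cubic} gives $q=0$ generically. For $k\ge4$, Lemma \ref{star} shows that $q$ is constant on every element, with the same value on all elements at any one vertex of $\T$. This value is zero at the boundary vertices. By connectedness, $q=0$.

(ii) Let $q\in Q_h$ be orthogonal to $\nabla\cdot Z_h$. By Lemma \ref{known}(a), $q$ is constant on each split element of $\T$. Generically it is also constant on each unsplit one. For $k=3$ this is Lemma \ref{macro}. For $k\ge4$ it follows from Lemma \ref{star}, because the star of a vertex outside $X_0$ has only interior vertices. Lemma \ref{known}(b) now gives $q=0$.
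\end{proof}

\subsection{Convergence analysis}

From now on the shape constant of $\T$ is at most $\sigma$. There is then $\Lambda=\Lambda(\sigma)\ge2$ such that, for each interior vertex $i$, the edges at $i$ have length at most $\Lambda h_i$, the star $\omega_i$ has at most $\Lambda$ elements, and $\omega_i$ contains the ball of radius $h_i/\Lambda$ about $\bp_i$.

\subsubsection{Inf-sup estimate}

We first cut the mesh into patches of bounded size. Quasi-uniformity is not needed.

\begin{lemma}\label{cut}
For every $\delta>0$ there is $X\supset X_0$ such that at most $\delta\,\#\T$ elements have a vertex in $X\setminus X_0$, and each component of the edge graph outside $X$ has at most $C(\sigma,\delta)$ vertices.
\end{lemma}

\begin{proof}
Fix an integer $L\ge2$, and give each interior vertex the index $\lfloor\log_\Lambda h_i\rfloor$. The indices of neighbours differ by at most one. Remove the vertices in the least populated residue class of indices modulo $L$. The others fall into groups with $L-1$ consecutive indices, and no edge joins two groups.

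For each group there is $H$ such that its edges have length at most $H$ and its vertices are at least $\Lambda^{-L-1}H$ apart. For each coordinate direction, cut space into consecutively numbered slabs of width $H$. Remove the vertices of the group in the least populated residue class of slabs modulo $L$. Each remaining component lies in a cube of side $LH$, so it has at most $C(L\Lambda^{L+1})^3$ vertices.

We have removed at most a fraction $4/L$ of the interior vertices. They belong to at most $16\Lambda\,\#\T/L$ elements. Take $L\ge16\Lambda/\delta$ and add the removed vertices to $X_0$.
\end{proof}

The next lemma lets us avoid many local degeneracies at once.

\begin{lemma}\label{avoid}
Let $f_1,\dots,f_M$ be polynomials of degree at most $b$ on $[0,1]^n$, each with maximum modulus at least $1$. Suppose that each depends on at most $b$ variables, and that each variable occurs in at most $b$ of them. Then there is a point at which $|f_i|\ge c$ for all $i$, where $c>0$ depends only on $b$.
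\end{lemma}

\begin{proof}
Take $b^2+1$ equidistant points in $[0,1]$. By Lagrange interpolation there is $\theta=\theta(b)\in(0,1)$ such that a univariate polynomial of degree at most $b$ falls below $\theta$ times its maximum modulus at no more than $b$ of these points.

We fix the variables one at a time. For each $f_i$ that contains the current variable, freeze the other free variables at a point where $|f_i|$ is maximal. The resulting univariate polynomials exclude at most $b^2$ of the points, and we choose a remaining one. The maximum of each $|f_i|$ over the free variables drops by at most the factor $\theta$. This happens at most $b$ times for each $f_i$, so $c=\theta^b$ works.
\end{proof}

\begin{theorem}\label{stable}
Let $k\ge3$ and $\varepsilon,\delta>0$. There is $c_0>0$, depending only on $\Omega$, $k$, $\sigma$, $\varepsilon$ and $\delta$, with the following property. For every mesh $\T$ with shape constant at most $\sigma$, one can move each interior vertex $i$ by at most $\varepsilon h_i$ and choose $X\supset X_0$ so that the moved mesh has shape constant at most $2\sigma$ and
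\begin{equation}\label{infsup}
\sup_{0\neq\bv\in Z_h}\frac{(q,\nabla\cdot\bv)}{|\bv|_1}\ge c_0\|q\|_0\qquad\forall\,q\in Q_h .
\end{equation}
If $k\ge4$, then $X=X_0$. If $k=3$, at most $\delta\,\#\T$ elements have a vertex in $X\setminus X_0$.
\end{theorem}

\begin{proof}
We may assume that $\varepsilon$ is small in terms of $\sigma$. Any admissible displacement, interpolated linearly and extended by zero, then has a small Lipschitz constant. So the moved mesh is a mesh of $\Omega$ with shape constant at most $2\sigma$.

For $k=3$, take $X$ from Lemma \ref{cut}, and call the sets $\omega_U$ of Lemma \ref{macro} \emph{patches}. For $k\ge4$, take $X=X_0$, and let the patches be the stars $\omega_a$ with $a\notin X_0$. The patches have bounded overlap and finitely many combinatorial types. Lemma \ref{macro} or Lemma \ref{star} gives each patch a local linear system and a nonzero polynomial $\Pi$ from a finite list. This polynomial involves only interior vertices, and where $\Pi\ne0$ the kernel of the local system consists of the constants.

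Evaluate $\Pi$ in coordinates in which the original patch has diameter one and a vertex at the origin. Let each coordinate of each interior vertex $i$ vary by at most $\varepsilon h_i/2$. In the local coordinates this is a box with bounded centre and with sides bounded above and below. The maximum of $|\Pi|$ on such a box is positive and depends continuously on the box, so it has a uniform lower bound. Lemma \ref{avoid} gives one displacement for which $|\Pi|\ge c>0$ on all patches.

The scaled patches now lie in a compact set of configurations with nondegenerate elements, on which the kernel of each local system consists of the constants. The least nonzero singular values of these systems are therefore bounded below. Let $R(q,\omega)$ be the supremum in \eqref{infsup} over fields supported in $\omega$, and let $\bar q$ be the mean of $q$ on each element of $\T$. After scaling back we obtain
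\begin{align*}
\|q-\bar q\|_{0,K}&\lesssim R(q,K)&&\text{if $K$ is split},\\
\|q-\bar q\|_{0,\omega_U}&\lesssim R(q,\omega_U)&&\text{if $k=3$},\\
\|q-\bar q\|_{0,K}&\lesssim\textstyle\sum_{a\in K}R(q,\omega_a)&&\text{if $k\ge4$ and $K$ is not split}.
\end{align*}
The first line is Lemma \ref{known}(a). For the third, note that the moments attached to $a$ differ from those of a constant by a quantity controlled by $R(q,\omega_a)$. The four constants can be compared through a moment with three-point support, which is attached to every vertex of $K$.

Adding the local maximizers, each scaled to have seminorm $R(q,\omega)$, and using the bounded overlap gives $\sum_\omega R(q,\omega)^2\lesssim R(q,\Omega)^2$. Hence $\|q-\bar q\|_0\lesssim R(q,\Omega)$. Finally, by Lemma \ref{known}(b),
\[
\|\bar q\|_0\lesssim R(\bar q,\Omega)\le R(q,\Omega)+\sqrt3\,\|q-\bar q\|_0\lesssim R(q,\Omega).\qedhere
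\]
\end{proof}

A dimension count shows that the degree cannot be lowered.

\begin{proposition}\label{sharp}
There is a quasi-uniform, shape regular family of meshes of a cube on which, for $k\le2$, the divergence does not map onto the discontinuous piecewise polynomials of degree $k-1$ and zero mean. This holds with or without Dirichlet conditions, for all positions of the vertices, and even after splitting any tenth of the elements.
\end{proposition}

\begin{proof}
Let a mesh of the cube have $n_3$ elements, and $n_0$, $n_1$, $n_2$ interior vertices, edges and faces. Euler's formula $n_0-n_1+n_2-n_3=-1$ and $n_2<2n_3$ give $n_1\le n_0+n_3$. Under Dirichlet conditions and for $k=2$, there are at most $6n_0+3n_3$ velocities and $4n_3-1$ pressures. For $k=1$, the numbers are $3n_0$ and $n_3-1$. In both cases the pressures exceed the velocities by at least $n_3-6n_0-1$.

The cyclic $4$-polytope with $20$ vertices has $170$ facets. Its Schlegel diagram divides a tetrahedron into $169$ tetrahedra, with $16$ interior vertices and an undivided boundary. Insert an affine copy into each of the $n$ elements of a Freudenthal mesh. Then $n_3=169n$ and $n_0\le16n+n/6$, so $n_3-6n_0\ge72n$. Each split lowers $n_3-6n_0$ by $3$, so at least $21n$ remains. Dropping the Dirichlet condition adds only $O(n^{2/3})$ velocities, and we take $n$ large.
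\end{proof}

\subsubsection{Error estimate}

We now return to the model problem. Let $h$ be the largest element diameter.

\begin{theorem}\label{error}
Let $\Omega$ be contractible, let $k\ge3$, and let the mesh be as in Theorem \ref{stable}. Then the complex \eqref{complex} is exact. The Galerkin solution $\bu_h\in W_h$ of \eqref{weak} satisfies
\[
\|\bu-\bu_h\|_V\lesssim\inf_{\bw\in N_h}\|\bu-\bw\|_0+\inf_{\bv\in Z_h}\|\nabla\times\bu-\bv\|_1 .
\]
In particular, $\|\bu-\bu_h\|_V\lesssim h^k(\|\bu\|_k+\|\nabla\times\bu\|_{k+1})$ when these norms are finite. The constants depend on $\alpha,\beta,\gamma$ and the data of Theorem \ref{stable}.
\end{theorem}

\begin{proof}
Let $D_h\supset Z_h$ be the Raviart--Thomas space of degree $k+1$ with zero normal trace. We use three standard facts \cite{AFW,CW}. The sequence $0\to S_h\to N_h\to D_h$ is exact. Every divergence-free $\bv\in D_h$ equals $\nabla\times\boldsymbol\psi$ for some $\boldsymbol\psi\in N_h$ with $\|\boldsymbol\psi\|_0\lesssim\|\bv\|_0$. There are projections $\pi_h$ onto $N_h$ and $D_h$, uniformly bounded in $L^2$, that commute with the curl.

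The first two facts give the exactness of \eqref{complex} at $S_h$, $W_h$ and $Z_h$, and \eqref{infsup} gives it at $Q_h$.

Let $\bv\in Z_h$. Since $\nabla\cdot\bv=\nabla\cdot(\bv-\nabla\times\bu)$, inequality \eqref{infsup} yields a divergence-free $\bv_0\in Z_h$ with
\[
\|\nabla\times\bu-\bv_0\|_1\lesssim\|\nabla\times\bu-\bv\|_1 .
\]
The field $\bv_0-\nabla\times\pi_h\bu=\pi_h(\bv_0-\nabla\times\bu)$ is divergence-free. It therefore equals $\nabla\times\boldsymbol\psi$ with $\boldsymbol\psi\in N_h$ and $\|\boldsymbol\psi\|_0\lesssim\|\bv_0-\nabla\times\bu\|_0$. The function $\bw=\pi_h\bu+\boldsymbol\psi$ has curl $\bv_0$, so it lies in $W_h$, and
\[
\|\bu-\bw\|_V\lesssim\|\bu-\pi_h\bu\|_0+\|\nabla\times\bu-\bv\|_1 .
\]
C\'ea's lemma and the boundedness of $\pi_h$ give the first estimate. The second follows from the usual approximation properties of $N_h$ and $Z_h$.
\end{proof}

\end{document}
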